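\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Large irregularities of both signs in point distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cP$ be any planar point set of density one, and let $D(x,r)$ be the number of its points in the disc of centre $x$ and radius $r$, minus $\pi r^2$. We prove that, for each choice of sign,
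$$
\limsup_{r\to\infty}\ \sup_{x}\frac{\pm D(x,r)}{\sqrt r}>0.
$$
We also prove that any $N$ points in the $d$-dimensional torus have an excess, and a deficiency, of order at least $N^{1/2-1/(2d)}$ in suitable similar copies of any given convex polytope. This answers Schmidt's question on one-sided irregularities for these families, with the order of magnitude of Beck's bounds for the absolute value of the discrepancy.
\end{abstract}

\maketitle

\section{Introduction}

The theory of irregularities of distribution asks how closely a set of points can imitate Lebesgue measure. For a locally finite set $\cP\subset\R^2$, the discrepancy of the disc $B(x,r)$ is
\[D(x,r)=\#\big(\cP\cap B(x,r)\big)-\pi r^2 .\]
Similarly, if $\cP$ is a set of $N$ points in $[0,1)^d$ and $K\subset\R^d$ is a convex body, we put
\[D_N(K)=\#\big((\cP+\Z^d)\cap K\big)-N|K|.\]
Accounts of the subject can be found in \cite{BC} and \cite[Chapter 6]{M}.

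Schmidt \cite{S} showed in 1969 that the discrepancy of balls must grow like a power. In 1987, Beck \cite{B1} proved that every $\cP\subset\R^2$ satisfies
\begin{equation}\label{beck1}
\sup_{x\in\R^2,\ r\le R}|D(x,r)|\gg \sqrt R ,
\end{equation}
and that for every convex body $C\subset \R^d$ the translated, rotated and contracted copies $K$ of $C$ satisfy
\begin{equation}\label{beck2}
\sup_K|D_N(K)|\gg N^{\frac12-\frac1{2d}}.
\end{equation}
Both estimates are best possible up to the square root of a logarithm. Montgomery \cite[Chapter 6]{M} obtained closely related bounds, and a version of \eqref{beck1} for stationary random measures is given in \cite{BB}.

These are mean square results, so they do not say whether the set that they produce has too many points or too few. The problem of one-sided irregularities was raised by Schmidt and studied by Beck \cite{B2}. The difficulty is that the mean square might come from rare large values of one sign. Concentration on rare values does occur: for polygons, the mean of $|D_N|$ can be $O((\log N)^2)$ \cite{BC2}. To our knowledge, no one-sided estimate of the order \eqref{beck1} or \eqref{beck2} has been published for discs or for similar copies of a polytope. We prove two such estimates.

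\begin{theorem}\label{discs}
Let $\cP\subset\R^2$ satisfy $\#(\cP\cap B(0,T))\sim\pi T^2$ as $T\to\infty$. Then there is a constant $c=c(\cP)>0$ such that, for each choice of sign,
\[\sup_{x\in\R^2}\pm D(x,r)\ge c\sqrt r\]
for arbitrarily large values of $r$.
\end{theorem}

A density hypothesis is needed, since a lattice of density $1/2$ has no large overfull disc. No separation or regularity of $\cP$ is assumed. The theorem is an $\Omega$-result: unlike \eqref{beck1}, it makes no claim for every large $R$, and we do not obtain an absolute constant. For polytopes we obtain a uniform statement.

\begin{theorem}\label{polytopes}
Let $d\geq2$ and let $C\subset\R^d$ be a convex body with a face of dimension $d-1$, for instance a polytope. There is a constant $c=c(C)>0$ such that, for every set of $N\ge1$ points in $[0,1)^d$ and each choice of sign,
\[\sup_{x\in\R^d,\ \varrho\in SO(d),\ \frac12\le r\le1}\pm D_N(x+r\varrho C)\ge c\,N^{\frac12-\frac1{2d}}.\]
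\end{theorem}

\subsection{Strategy outline}
If Theorem \ref{discs} fails, then the discrepancy, taken with the appropriate sign and increased by $o(\sqrt r)$, is a nonnegative weight on the space of discs. After normalization, its mass on the radii $r\asymp R$ is $o(1)$. In the spirit of the resonance method \cite{So}, we construct a function $Z$ whose first moment against this weight is $\gg1$ and whose second moment is $\ll1$. This contradicts the Cauchy--Schwarz inequality.

The resonator $Z$ is a superposition of wave packets. Each packet follows a \emph{ray}, by which we mean a family of mutually tangent discs $B(y+t\omega,|t|)$ with $|\omega|=1$. Packets with different directions contribute little to the second moment, so the main task is to show that the weight has a bounded average on most of the rays in use. In Section \ref{secrays} we show that, along a ray, the weight is essentially the imaginary part of an analytic function. It follows that a ray with a large average spends a fixed proportion of its time in a set of small probability. Rays can crowd into a small set, as in Besicovitch's construction, but in Section \ref{secres} we show that ours cannot do so at every scale $R$. This step uses the $L^2$ method of C\'ordoba \cite{C}, with a decomposition of frequencies like that of Guth, Wang and Zhang \cite{GWZ}. Averaging over $R$ removes the usual logarithmic loss.

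Theorem \ref{polytopes} is simpler. Two copies of $C$ that touch along a face have negatively correlated discrepancies at high frequencies, and a one-sided bound limits any negative correlation.

\section{Reduction to a stationary field}

Until the end of Section \ref{secproof} we suppose that Theorem \ref{discs} is false for $\cP$. Thus there are a sign $\sigma$ and a positive, continuous, nondecreasing function $M(r)=o(\sqrt r)$ such that
\begin{equation}\label{hyp}
\sigma D(x,r)\le M(r)\qquad(x\in\R^2,\ r>0).
\end{equation}
Small radii cause no difficulty: $-D\le\pi r^2$, and a bound for the number of points in discs of one radius applies to all smaller discs. Implied constants may depend on $\cP$ and on the fixed cutoff functions.

Choose $x$ uniformly in $B(0,T)$ and consider the counting measure of $\cP-x$. Its expected mass on a bounded set tends to the area of that set. The laws are therefore tight in the vague topology, and a subsequence converges to a stationary integer-valued random measure $\mu$ of intensity at most one. Put $\nu=-\sigma(\mu-\mathrm{d}x)$. By \eqref{hyp}, almost surely
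\begin{equation}\label{hyp2}
\nu*\one_{B(0,r)}*k\ge -M(r)
\end{equation}
for all $r>0$ and all continuous, compactly supported probability densities $k$. The intensity of $\mu$ is exactly one. For $\sigma=1$ this holds because the local counts are bounded. For $\sigma=-1$ it follows by taking expectations in \eqref{hyp2} and letting $r\to\infty$.

A \emph{field} $X(x)$ will be a measurable function of $\mu$, evaluated at the translates of $\mu$. We write $\E X=\E X(0)$ and $\|X\|^2=\E|X|^2$. Translations act unitarily on square-integrable fields. The spectral theorem thus defines Fourier multipliers $T[a]$, with
\[\|T[a]X\|^2=\int|a(\xi)|^2\d S_X(\xi),\]
where $S_X$ is the spectral measure of $X$. If $k\in L^1$ and $\hat k(\xi)=\int k(x)e^{-i\xi\cdot x}\d x$, then $T[\hat k]X=k*X$. If $X$ has spectrum in $|\xi|\ll1/\lambda$, the Sobolev inequality on a disc gives
\begin{equation}\label{sob}
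\E\sup_{|x|\le\lambda}|X(x)|^2\ll\|X\|^2 .
\end{equation}

Let $b_\lambda$ be the uniform probability density on $B(0,\lambda)$, and let $\beta_\lambda=b_\lambda*b_{\lambda/2}*b_{\lambda/4}*\cdots$. This is a smooth density supported in $|x|\le2\lambda$. Put
\[\nu_\lambda=\nu*\beta_\lambda,\qquad \varepsilon_\lambda=\lambda^{-3/2}\sup_{r\ge\lambda}\frac{M(r)}{\sqrt r}.\]
Then $\E\nu_\lambda=0$, $\nu_\lambda\ge-\varepsilon_\lambda$ and $\nu_{2\lambda}=b_{2\lambda}*\nu_\lambda$. We first show that these one-sided bounds control the mean square.

\begin{lemma}\label{L2}
For every $\lambda>0$ we have $\|\nu_{2\lambda}\|\ll\varepsilon_\lambda$.
\end{lemma}

\begin{proof}
Fix $K>0$. Let $\lambda_j=2^j\lambda$, and let $U_j$ be the open $2\lambda_j$-neighbourhood of the set $\{\nu_{2\lambda}>K\}$. Write $p_j=\Prob(0\in U_j)$. If $x\in U_j$, then $B(x,4\lambda_j)$ contains a disc of radius $2\lambda$ which lies in $U_0$ and on which the nonnegative function $\nu_\lambda+\varepsilon_\lambda$ has mean greater than $K$. Hence
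\[\one_{U_j}\le4^{j+1}\,\one_{U_0}*b_{4\lambda_j},\qquad
\frac K4\,\one_{U_0}\le\big((\nu_\lambda+\varepsilon_\lambda)\one_{U_0}\big)*b_{4\lambda}.\]
Taking expectations gives $p_j\le4^{j+1}p_0$ and $Kp_0/4\le\varepsilon_\lambda p_0+\E(\nu_\lambda\one_{U_0})$.

Next, $\one_{U_{j+1}}*b_{\lambda_{j+1}}\ge\one_{U_j}$, and so
\[\E(\nu_{\lambda_{j+1}}\one_{U_{j+1}})-\E(\nu_{\lambda_j}\one_{U_j})
=\E\Big(\nu_{\lambda_j}\big(\one_{U_{j+1}}*b_{\lambda_{j+1}}-\one_{U_j}\big)\Big)\ge-\varepsilon_{\lambda_j}p_{j+1}.\]
We sum over $j\geq0$. Since $\E|\nu_{\lambda_j}|\le2\varepsilon_{\lambda_j}\to0$ and $\varepsilon_{\lambda_j}\le2^{-3j/2}\varepsilon_\lambda$, we obtain
\[Kp_0\ll\varepsilon_\lambda\sum_{j\ge0}2^{-3j/2}\min(1,4^jp_0)\ll\varepsilon_\lambda\,p_0^{3/4}.\]
Thus $\Prob(\nu_{2\lambda}(0)>K)\le p_0\ll(\varepsilon_\lambda/K)^4$. Together with $\nu_{2\lambda}\ge-\varepsilon_\lambda$, this proves the lemma.
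\end{proof}

From now on we write
\[f=\nu_{1/8},\qquad S=S_f,\qquad \Delta(x,r)=\int_{B(x,r)}f(y)\d y,\qquad m(r)=\min\big(M(r),\pi r^2\varepsilon_{1/8}\big).\]

\begin{proposition}\label{field}
We have $\Delta(x,r)+m(r)\ge0$ for all $x$ and $r$. The measure $S$ is finite and nonzero, and as $\lambda\to\infty$,
\begin{equation}\label{spec}
\int|\xi|^{-5/2}\d S<\infty,\qquad\int_{|\xi|\le2/\lambda}|\xi|^{-2}\d S=o(\lambda^{-1}),\qquad\int_{|\xi|\ge1/\lambda}|\xi|^{-4}\d S=o(\lambda).
\end{equation}
\end{proposition}

\begin{proof}
The first claim follows from \eqref{hyp2} and $f\ge-\varepsilon_{1/8}$. Lemma \ref{L2} shows that $S$ is finite. With probability at least $1-\pi/16$ there is no point of $\mu$ in $B(0,1/4)$, and then $|f(0)|=1$. So $S\neq0$. Finally, $\hat\beta_\lambda(\xi)\ge1/2$ for $|\xi|\le1/(2\lambda)$, and therefore
\[S\big(\{|\xi|\le1/(2\lambda)\}\big)\le4\|f*\beta_\lambda\|^2\le4\|\nu_\lambda\|^2=o(\lambda^{-3}).\]
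Summation over dyadic annuli gives \eqref{spec}.
\end{proof}

\section{A formula along rays}\label{secrays}

Fix a nonnegative, nonzero $w\in C_c^\infty((1,2))$. For large $R$ and a unit vector $\omega$, define the ray average
\[\Psi_\omega(y)=R^{-3/2}\int w(t/R)\big(\Delta(y+t\omega,t)+m(t)\big)\d t\ \ge0 .\]
Up to an additive constant, $\Psi_\omega=T[J(\xi,\xi\cdot\omega)]f$, where
\[J(\xi,s)=R^{-3/2}\int w(t/R)\,\frac{2\pi tJ_1(t|\xi|)}{|\xi|}\,e^{its}\d t\]
and $J_1$ is the Bessel function. All the facts on Bessel functions that we use are in \cite{W}. For $u\ge1$ we have $J_1(u)=\re(a(u)e^{iu})$, where $a^{(j)}(u)\ll_j u^{-1/2-j}$ and $a(u)\sim\sqrt{2/(\pi u)}\,e^{-3\pi i/4}$. Integration by parts gives
\begin{equation}\label{Jbound}
J(\xi,s)\ll|\xi|^{-3/2}\Big(1+R\big||\xi|-|s|\big|\Big)^{-3}
\end{equation}
when $R|\xi|\ge1$. When $R|\xi|<1$ it gives $J\ll R^{3/2}(1+R|s|)^{-3}$, so \eqref{Jbound} holds for all $\xi\neq0$.

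Let $\mathrm{d}\varpi(t)=\frac{R\,\mathrm{d}t}{\pi(t^2+R^2)}$ be harmonic measure at $iR$. The next lemma is a form of the classical inequalities of Kolmogorov and Boole for conjugate functions.

\begin{lemma}\label{boole}
Let $h$ be analytic in the upper half-plane with $\im h\ge0$, and let $A>0$. Then its boundary values satisfy:
\begin{enumerate}[(i)]
\item $\varpi\{|h|>A\}\le4|h(iR)|/A$;
\item if $|h(iR)|\ge A$, then $\varpi\{|h|>A/4\}\ge1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $u=h/(h+iA)$ is bounded and analytic, so $u(iR)=\int u\d\varpi$. It satisfies $|u|\le\min(1,|h|/A)$ and $\re u\ge|u|^2$. Also $|u|\ge1/2$ wherever $|h|\ge A$. Both claims follow.
\end{proof}

Fix a smooth radial $\chi_0$ with $\one_{B(0,1)}\le\chi_0\le\one_{B(0,2)}$, and put
\[V_\lambda=T\bigg[\frac{4(1-\chi_0(\lambda\xi))}{|\xi|^2}\bigg]f.\]
By \eqref{spec} we have $\|V_\lambda\|^2=o(\lambda)$. The essential feature of the following proposition is that the set $\mathcal E$ does not depend on $\omega$.

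\begin{proposition}\label{rays}
There are a constant $\delta>0$ and random sets $\mathcal E=\mathcal E_R\subset\R^2\times\R$, stationary in the first variable, such that
\begin{equation}\label{smallE}
\int\Prob\big((0,t)\in\mathcal E\big)\d\varpi(t)\to0\qquad(R\to\infty),
\end{equation}
and such that for each unit vector $\omega$, almost surely,
\begin{equation}\label{cover}
\one\{\Psi_\omega(0)>1\}\le\one\big\{|V_R(0)|>\delta\sqrt R\big\}+8\int_{|t|\le20R}\one_{\mathcal E}(t\omega,t)\d\varpi(t).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal H(z)=2\pi iz\,H^{(1)}_1(z)$, where $H_1^{(1)}$ is the Hankel function. It is analytic in the upper half-plane and continuous on its closure, where
\[\mathcal H(z)=4+O(|z|),\qquad\mathcal H(z)\ll(1+|z|)^{1/2}e^{-\im z}.\]
For real $t$ we have $\im\mathcal H(t)=2\pi tJ_1(|t|)$. Given a vector $v$ with $|v|\le1$, define
\[G_v(\cdot,z)=T\bigg[\frac{e^{iz\,\xi\cdot v}\,\mathcal H(z|\xi|)-4}{z|\xi|^2}\bigg]f\qquad(\im z\ge0).\]
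The multiplier is $O(1/|\xi|)$ uniformly in $z$. By \eqref{spec}, $z\mapsto G_v(0,z)$ is a bounded analytic function with values in $L^2(\Prob)$, continuous up to the real axis. Transfer it to the unit disc and apply Fubini's theorem to its Fourier coefficients. This shows that, almost surely, $G_v(0,\cdot)$ belongs to the Hardy space $H^2(\varpi)$ and has the stated boundary values almost everywhere. Since $f$ is real,
\begin{equation}\label{formula}
\im G_v(y,t)=\frac{\Delta(y+tv,|t|)}{|t|}\qquad(t\in\R\setminus\{0\}).
\end{equation}

The function $m(|t|)/|t|$ is even, bounded and $o(|t|^{-1/2})$ at infinity. Hence its Cauchy transform
\[\Lambda(z)=\frac1\pi\int\frac{m(|t|)}{|t|(t-z)}\d t\]
belongs to $H^2(\varpi)$ and satisfies $\Lambda(iR)=o(R^{-1/2})$. Put $h_v=G_v+\Lambda$. By \eqref{formula} and Proposition \ref{field}, $\im h_v\ge0$. The Poisson formula gives a constant $C_0$ such that
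\begin{equation}\label{level}
\Psi_\omega(0)\le C_0\sqrt R\,\im h_\omega(0,iR).
\end{equation}

We now compare $h_\omega$ with $h_0$. Let $W$ be the vector field $T[4i\xi|\xi|^{-2}\chi_0(R\xi)]f$. Comparing multipliers, we find for real $t\neq0$ that
\[h_\omega(0,t)=h_0(t\omega,t)+\frac{V_R(t\omega)-V_R(0)}{t}+\int_0^1\omega\cdot W(st\omega)\d s.\]
Therefore, for almost every $t$ with $R/20\le|t|\le20R$,
\begin{equation}\label{compare}
|h_\omega(0,t)|\le\Theta(t\omega,t)+\frac{20|V_R(0)|}{R},
\end{equation}
where
\[\Theta(x,t)=|h_0(x,t)|+\frac{20|V_R(x)|}R+\sup_{|x'-x|\le20R}|W(x')|.\]
Let $A=1/(C_0\sqrt R)$, $\delta=1/(160C_0)$ and $\mathcal E=\{\Theta>A/8\}$.

The multiplier defining $G_0(\cdot,iR)$ is $\ll\min(|\xi|^{-1},R^{-1}|\xi|^{-2})$, so $\|h_0(\cdot,iR)\|=o(A)$ by \eqref{spec}. The last two terms of $\Theta$ have norm $o(A)$ by \eqref{spec} and \eqref{sob}. Now \eqref{smallE} follows from Lemma \ref{boole}(i) and Chebyshev's inequality.

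Finally, suppose that $\Psi_\omega(0)>1$ and $|V_R(0)|\le\delta\sqrt R$. By \eqref{level} and Lemma \ref{boole}(ii), we have $|h_\omega(0,t)|>A/4$ on a set of $\varpi$-measure at least $1/4$. The complement of $\{R/20\le|t|\le20R\}$ has measure less than $1/8$. By \eqref{compare}, $(t\omega,t)\in\mathcal E$ for a set of $|t|\le20R$ of measure at least $1/8$. This proves \eqref{cover}.
\end{proof}

\section{The resonator}\label{secres}

We take $R=L^2$, where $L=2^n$ and $n$ is large. By Proposition \ref{field}, we can fix a nonnegative $\kappa\in C_c^\infty((0,\infty))$ with $\int\kappa(|\xi|)\d S>0$. Fix also a nonnegative, nonzero $\phi\in C_c^\infty(\R)$ such that $v^2\le\min(\operatorname{supp}\kappa)$ on the support of $\phi$. For a unit vector $\omega$, define the kernel $k_\omega$ by
\[\hat k_\omega(\xi)=\kappa(\xi\cdot\omega)\,\phi(L\,\xi\cdot\omega^\perp).\]
Its $L^1$ norm is independent of $L$ and $\omega$. On the support of $\hat k_\omega$ we have $|\xi|\asymp1$, and $\xi$ makes an angle $O(1/L)$ with $\omega$. Integrals in $\omega$ are taken over the unit circle with respect to arc length.

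Substituting $v=L\,\xi\cdot\omega^\perp$ and using the asymptotic formula for $J_1$, we see that the functions
\begin{equation}\label{qR}
q_R(\xi)=L\int J(\xi,\xi\cdot\omega)\,\hat k_\omega(\xi)^2\d\omega
\end{equation}
converge boundedly to
\[q(\xi)=\sqrt{2\pi}\,e^{3\pi i/4}\,\frac{\kappa(|\xi|)^2}{|\xi|^{5/2}}\iint\phi(v)^2\,w(t)\sqrt t\;e^{-itv^2/(2|\xi|)}\d t\d v .\]
The phase in the last integral lies in $[-1,0]$ whenever $\kappa(|\xi|)\ne0$, so $q(\xi)\ne0$ for such $\xi$. Thus $F=T[q]f$ is a nonzero field. Let $g=F/|F|$, with $g=0$ where $F=0$. Then $g$ does not depend on $R$, and
\begin{equation}\label{c1}
|g|\le1,\qquad c_1:=\E(F\bar g)>0.
\end{equation}
The fields $g_\omega=k_\omega*g$ satisfy
\begin{equation}\label{gbounds}
|g_\omega|\ll1,\qquad L\int\|g_\omega\|^2\d\omega\ll1.
\end{equation}
We discard the rays with a large average, and define the resonator by
\[Z(x,t)=L\int Z_\omega(x-t\omega)\d\omega,\qquad Z_\omega=k_\omega*\big(g_\omega\one\{\Psi_\omega\le1\}\big).\]

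\subsection{Estimates for the density of rays}
The density of rays at the point $(x,t)$ is
\[\rho_R(x,t)=L\int|g_\omega(x-t\omega)|^2\d\omega.\]
Fix a real Schwartz function $\chi$ on $\R$ such that $\chi\ge1$ on $[-20,20]$ and $\hat\chi$ is supported in $[-1,1]$. For a field depending on $t$, the \emph{joint spectrum} is the set of its frequencies $(\eta,s)$ in the variables $(x,t)$.

\begin{lemma}\label{kakeya}
For infinitely many $n$ we have
\begin{equation}\label{goodR}
\frac1R\int\chi(t/R)^2\,\|\rho_R(\cdot,t)\|^2\d t\ll1.
\end{equation}
\end{lemma}

\begin{proof}
We show that the sum of the left-hand side over the large $n\le n_0$ is $O(n_0)$.

Let $\psi\in C_c^\infty(\R^2)$ equal $1$ on a sufficiently large square centred at the origin. For dyadic $\theta\in[1/L,1]$ put
\[\psi_{\theta,\omega}(\eta)=\psi\big(R\theta^2\,\eta\cdot\omega,\ R\theta\,\eta\cdot\omega^\perp\big).\]
Let $p_{\theta,\omega}=\psi_{\theta,\omega}-\psi_{2\theta,\omega}$ for $\theta<1$, and let $p_{1,\omega}=\psi_{1,\omega}$. Then $\sum_\theta p_{\theta,\omega}=\psi_{1/L,\omega}$, which equals $1$ on the spectrum of $|g_\omega|^2$. For each $\theta$, take a partition of unity $\{\chi_\tau\}$ on the circle, independent of $n$, by smooth bumps adapted to boundedly overlapping arcs $\tau$ of length $\theta$. Then $\rho_R=\sum_{\theta,\tau}Q_{\theta,\tau}$, where
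\[Q_{\theta,\tau}(x,t)=L\int\chi_\tau(\omega)\,\big(T[p_{\theta,\omega}]|g_\omega|^2\big)(x-t\omega)\d\omega .\]

\smallskip
\noindent\emph{Orthogonality for fixed $n$.}
The joint spectrum of $\chi(t/R)Q_{\theta,\tau}$ is contained in the set of $(\eta,s)$ such that $\eta\in\operatorname{supp}p_{\theta,\omega}$ and $|s+\eta\cdot\omega|\le1/R$ for some $\omega\in\tau$. We claim that these sets have bounded overlap. There are $O(1)$ of them with $\theta=1$, so let $\theta<1$.

The support condition gives $\theta^2|\eta|+\theta|\eta\cdot\omega^\perp|\asymp1/R$, and in particular $|\eta|\gg1/R$. Also $|\eta\cdot\omega^\perp|^2=|\eta|^2-s^2+O(|\eta|/R)$. Hence
\[\theta^{-2}\asymp R|\eta|+R^2|\eta\cdot\omega^\perp|^2\asymp R|\eta|+R^2\big||\eta|^2-s^2\big|,\]
so $(\eta,s)$ determines $\theta$ up to $O(1)$ choices. For $\alpha,\alpha'\in[0,\pi]$ we have
\[|\cos\alpha-\cos\alpha'|\gg|\alpha-\alpha'|\big(|\alpha-\alpha'|+\sin\alpha\big).\]
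Thus the condition $|s+\eta\cdot\omega|\le1/R$ confines $\omega$ to two arcs of length $O(\theta)$, and the claim follows. By Plancherel's theorem, the left-hand side of \eqref{goodR} is
\begin{equation}\label{orth}
\ll\sum_{\theta,\tau}\frac1R\int\chi(t/R)^2\,\|Q_{\theta,\tau}(\cdot,t)\|^2\d t.
\end{equation}

\smallskip
\noindent\emph{Summation over $n$.}
Fix $\theta$ and $\tau$, and choose coordinates in which the midpoint of $\tau$ is $e=(1,0)$. The field $Q_{\theta,\tau}(\cdot+te,t)$ is a bilinear Fourier multiplier applied to $g$ and $\bar g$. Its symbol at the frequencies $\xi$ and $\xi-\eta$ of $g$ is
\[a(\xi,\eta)=L\int\chi_\tau(\omega)\,p_{\theta,\omega}(\eta)\,e^{-it\eta\cdot(\omega-e)}\,\hat k_\omega(\xi)\,\hat k_\omega(\xi-\eta)\d\omega .\]
Introduce variables $X,Y\in\R^2$ by
\[\xi=(X_1,\theta X_2),\qquad\eta=\Big(\frac{Y_1}{R\theta^2},\frac{Y_2}{R\theta}\Big).\]
They are bounded on the support of $a$, and $|Y|\gg1$ there if $\theta<1$. Write $\omega=(\cos\alpha,\sin\alpha)$ with $\alpha=\arg\xi+v/L$, so that $v\ll1$ and $L\d\omega=\mathrm{d}v$. Since $L\theta\ge1$, each of
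\[\frac\alpha\theta,\quad R\theta^2\eta\cdot\omega,\quad R\theta\,\eta\cdot\omega^\perp,\quad R\,\eta\cdot(\omega-e),\quad\xi\cdot\omega,\quad L\,\xi\cdot\omega^\perp,\quad\eta\cdot\omega,\quad L\,\eta\cdot\omega^\perp\]
has bounded derivatives of all orders in $(X,Y)$, for fixed $v$. Consequently
\[a=\iint\tilde a(u,u')\,e^{i(u\cdot X+u'\cdot Y)}\d u\d u',\qquad\tilde a(u,u')\ll\frac{(1+|t|/R)^6}{(1+|u|)^3(1+|u'|)^3}.\]

Let $g_\tau$ be obtained from $g$ by a smooth cutoff to the region $|\xi|\asymp1$, $|\xi_2|\ll\theta$. We take the cutoff independent of $n$, and equal to $1$ at all the frequencies $\xi$ and $\xi-\eta$ that occur. Then $|g_\tau|\ll1$, and $\sum_\tau\|g_\tau\|^2\ll1$ for each $\theta$. The last display expresses $Q_{\theta,\tau}(\cdot,t)$ as an integral, against $\tilde a$, of translates of the fields
\[P_u(x)=g_\tau\big(x+(u_1,u_2/\theta)\big)\,\overline{g_\tau(x)}.\]
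These do not depend on $n$, and $\|P_u\|\ll\|g_\tau\|$. In particular, the terms with $\theta=1$ contribute $O(1)$ to \eqref{orth} for each $n$.

For $\theta<1$, let $\Pi_n$ be the spectral projection onto the region $|Y|\asymp1$ found above. It fixes $Q_{\theta,\tau}(\cdot,t)$. By the Minkowski and Cauchy--Schwarz inequalities,
\[\frac1R\int\chi(t/R)^2\,\|Q_{\theta,\tau}(\cdot,t)\|^2\d t\ll\int\frac{\|\Pi_nP_u\|^2}{(1+|u|)^3}\d u.\]
As $n$ varies, these regions are dilates of one elliptical annulus by the factors $4^{-n}$, so they have bounded overlap. The sum over $n$ is therefore $\ll\|g_\tau\|^2$. Summing over $\tau$, and over the $O(n_0)$ values of $\theta$, completes the proof.
\end{proof}

\begin{proposition}\label{discard}
As $n\to\infty$ through the values given by Lemma \ref{kakeya},
\[\mathcal B:=L\int\E\big(|g_\omega|^2\,\one\{\Psi_\omega>1\}\big)\d\omega\to0 .\]
\end{proposition}

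\begin{proof}
By \eqref{cover} and stationarity,
\[\mathcal B\le\E\big(\rho_R(0,0)\,\one\{|V_R(0)|>\delta L\}\big)+8\int_{|t|\le20R}\E\big(\rho_R(0,t)\,\one_{\mathcal E}(0,t)\big)\d\varpi(t).\]
The second term tends to zero by the Cauchy--Schwarz inequality, \eqref{smallE} and \eqref{goodR}.

For the first term, write $V_R=V_L+V'$. Since $\rho_R\ll L$ and $\|V_L\|^2=o(L)$, the event $|V_L(0)|>\delta L/2$ contributes $o(1)$. The field $V'$ has norm $o(L)$ and spectrum in $|\xi|\le2/L$. By \eqref{sob}, the field $V^*(x)=\sup_{|x'-x|\le L}|V'(x')|$ also has norm $o(L)$. Choose an even function $\varphi\ge\one_{B(0,1)}$ with $\hat\varphi\in C_c^\infty$, and put $\varphi_L(x)=L^{-2}\varphi(x/L)$. Then
\[\one\{|V'|>\delta L/2\}\le\varphi_L*\one\{V^*>\delta L/2\}.\]
It is thus enough to show that $\varphi_L*\rho_R(\cdot,0)\ll1$ pointwise. This field is a bilinear multiplier applied to $g$ and $\bar g$, with symbol
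\[\hat\varphi(L\eta)\,L\int\hat k_\omega(\xi)\hat k_\omega(\xi-\eta)\d\omega .\]
The substitution $\alpha=\arg\xi+v/L$ shows that, as a function of $(\xi,L\eta)$, the symbol has bounded support and bounded derivatives. Its kernel therefore has bounded $L^1$ norm. Since $|g|\le1$, the claim follows.
\end{proof}

\section{Proof of Theorem \ref{discs}}\label{secproof}

Let $n\to\infty$ through the values given by Lemma \ref{kakeya}. For a bounded field $X(x,t)$, put
\[\langle X\rangle=R^{-3/2}\int w(t/R)\,\E\Big(\big(\Delta(0,t)+m(t)\big)X(0,t)\Big)\d t .\]
This functional is positive by Proposition \ref{field}. Since $\E\Delta=0$ and $m(t)=o(\sqrt t)$, we have $\langle1\rangle=o(1)$. Writing $I_1=\langle\overline Z\rangle$ and $I_2=\langle|Z|^2\rangle$, we get
\begin{equation}\label{CS}
|I_1|^2\le\langle1\rangle\,I_2=o(1)\,I_2 .
\end{equation}
Note also that $\langle X(x-t\omega)\rangle=\E(\Psi_\omega X)$ for any bounded field $X(x)$, by stationarity.

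\smallskip
\noindent(i)\,\textbf{The first moment.}
Since $\hat k_\omega$ is real,
\[I_1=L\int\E\big((k_\omega*\Psi_\omega)\,\overline{g_\omega}\;\one\{\Psi_\omega\le1\}\big)\d\omega .\]
Here $k_\omega*\Psi_\omega=T[\hat k_\omega(\xi)J(\xi,\xi\cdot\omega)]f$, so \eqref{Jbound} gives $L\int\|k_\omega*\Psi_\omega\|^2\d\omega\ll1$. Removing the indicator therefore changes $I_1$ by $O(\sqrt{\mathcal B})$. By \eqref{qR}, \eqref{c1} and Proposition \ref{discard},
\begin{equation}\label{I1}
I_1=\E\big(\bar g\,T[q_R]f\big)+O(\sqrt{\mathcal B})=c_1+o(1).
\end{equation}

\smallskip
\noindent(ii)\,\textbf{The second moment.}
We have
\[I_2=L^2\iint\langle X_{\omega,\omega'}\rangle\d\omega\d\omega',\qquad X_{\omega,\omega'}(x,t)=Z_\omega(x-t\omega)\,\overline{Z_{\omega'}(x-t\omega')}.\]
Let $\gamma\in[0,\pi]$ be the angle between $\omega$ and $\omega'$, and let $C_1$ be a large constant.

Suppose first that $\gamma>C_1/L$. The joint spectrum $\Sigma$ of $\chi(t/R)X_{\omega,\omega'}$ consists of points $(\eta,s)$ with
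\[\eta=\xi-\xi',\qquad s=|\xi'|-|\xi|+O(1/R),\qquad\xi\in\operatorname{supp}\hat k_\omega,\quad\xi'\in\operatorname{supp}\hat k_{\omega'}.\]
For large $C_1$ we have $|\eta|^2-(|\xi|-|\xi'|)^2\gg\gamma^2$, and hence
\[\gamma\ll|\eta|\ll1,\qquad|\eta\cdot\omega^\perp|\ll\gamma,\qquad|\eta|-|s|\gg\gamma^2/|\eta|.\]
In particular $\E X_{\omega,\omega'}(0,t)=0$, so the term $m(t)$ does not contribute. Moreover $\|X_{\omega,\omega'}(\cdot,t)\|\ll\|g_\omega\|$, because $Z_{\omega'}$ is bounded. Write $w=(w/\chi)\chi$, and let $\tilde J$ be defined like $J$ with $w/\chi$ in place of $w$. It also satisfies \eqref{Jbound}. Plancherel's theorem and the Cauchy--Schwarz inequality give
\[|\langle X_{\omega,\omega'}\rangle|^2\ll\|g_\omega\|^2\,R\iint_{\Sigma}|\tilde J(\eta,s)|^2\d s\d S(\eta)
\ll\frac{\|g_\omega\|^2}{(L\gamma)^8}\int_{|\eta\cdot\omega^\perp|\ll\gamma}|\eta|\d S(\eta).\]
For fixed $\eta$, the set of $\omega$ with $|\eta\cdot\omega^\perp|\ll\gamma$ has measure $O(\gamma/|\eta|)$. We integrate over $\omega$, keeping the oriented angle from $\omega$ to $\omega'$ fixed. By the Cauchy--Schwarz inequality and \eqref{gbounds},
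\[L\int|\langle X_{\omega,\omega'}\rangle|\d\omega\ll(L\gamma)^{-7/2}.\]
Integration against $L\d\gamma$ shows that these pairs contribute $O(1)$ to $I_2$.

For $\gamma\le C_1/L$ we use positivity and the inequality $2|ab|\le|a|^2+|b|^2$. Let $K_\omega$ be the even probability density $|k_\omega|/\int|k_\omega|$. Since $|Z_\omega|^2\ll K_\omega*(|g_\omega|^2\one\{\Psi_\omega\le1\})$, these pairs contribute
\begin{align*}
\ll L\int\E\big(\Psi_\omega|Z_\omega|^2\big)\d\omega
&\ll L\int\E\big(|g_\omega|^2\,\one\{\Psi_\omega\le1\}\,(K_\omega*\Psi_\omega)\big)\d\omega\\
&\ll1+\bigg(L\int\|K_\omega*\Psi_\omega-\Psi_\omega\|^2\d\omega\bigg)^{1/2},
\end{align*}
where the last step uses both parts of \eqref{gbounds}. The first moments of $K_\omega$ give
\[|1-\hat K_\omega(\xi)|\ll\min\big(1,\ |\xi|+L|\xi\cdot\omega^\perp|\big).\]
Write the angle between the lines spanned by $\xi$ and $\omega$ as $v/(L\sqrt{|\xi|})$. By \eqref{Jbound},
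\[L\int|J(\xi,\xi\cdot\omega)|^2\,|1-\hat K_\omega(\xi)|^2\d\omega\ll|\xi|^{-7/2}\int_0^\infty\frac{\min(1,\ |\xi|^2+|\xi|v^2)}{(1+v^2)^6}\d v\ll|\xi|^{-5/2}.\]
This is integrable with respect to $S$, by \eqref{spec}. Altogether,
\begin{equation}\label{I2}
I_2\ll1 .
\end{equation}

\smallskip
\noindent(iii)\,\textbf{Conclusion.}
Inserting \eqref{I1} and \eqref{I2} in \eqref{CS} gives $c_1=0$, contrary to \eqref{c1}. Hence \eqref{hyp} is impossible for either sign, and Theorem \ref{discs} follows. \qed

\section{Proof of Theorem \ref{polytopes}}

In this section constants depend only on $C$. Place the origin in the relative interior of a $(d-1)$-dimensional face of $C$, with outer unit normal $\mathbf n$. Let $C'$ be the image of $C$ under the rotation by $\pi$ in a plane containing $\mathbf n$. The two bodies lie on opposite sides of $\mathbf n^\perp$, and their intersection has $(d-1)$-dimensional measure $a>0$. Fix a probability density $w\in C_c^\infty((1/2,1))$ and put
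\[\Gamma(x)=\iint\big|r\varrho C\cap(r\varrho C'+x)\big|\,w(r)\d r\d\varrho,\]
where $\mathrm{d}\varrho$ is the Haar probability measure on $SO(d)$.

\smallskip
\noindent(i)\,\textbf{The transform of $\Gamma$.}
For a unit vector $\omega$, slicing parallel to $\mathbf n^\perp$ shows that
\[t^{-1}\big|C\cap(C'+t\omega)\big|\to a\max(0,-\omega\cdot\mathbf n)\qquad(t\to0^+),\]
and the convergence is bounded. The mean of $|C\cap(C'+t\omega)|$ over $\omega$ is therefore $\Gamma_0(t)=c_2t+o(t)$, with $c_2>0$. For $|x|=t$ we have
\[\Gamma(x)=\int w(r)\,r^d\,\Gamma_0(t/r)\d r=\int w(t/u)\,(t/u)^{d+1}\,\Gamma_0(u)\,\frac{\mathrm{d}u}u.\]
The last form can be differentiated under the integral sign. Hence $\Gamma$ is compactly supported and smooth away from $0$, and
\[\Gamma(x)=c_3|x|\,\zeta(x)+\Gamma_1(x),\qquad\partial^\alpha\Gamma_1(x)=o(|x|^{1-|\alpha|})\quad(x\to0)\]
for every multi-index $\alpha$. Here $c_3>0$, and $\zeta$ is a smooth cutoff equal to $1$ near $0$.

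In a smooth dyadic decomposition, the part of $\Gamma_1$ with $|x|\asymp2^{-j}$ has Fourier transform at most $\delta_j2^{-j(d+1)}(1+2^{-j}|\xi|)^{-d-2}$ in absolute value, where $\delta_j\to0$. Thus $\hat\Gamma_1(\xi)=o(|\xi|^{-d-1})$. Away from the origin, the Fourier transform of $|x|$ is a negative multiple of $|\xi|^{-d-1}$. So there are constants $c_4,K>0$ such that
\begin{equation}\label{neg}
\hat\Gamma(2\pi k)\le-c_4|k|^{-d-1}\qquad(|k|>K).
\end{equation}

\smallskip
\noindent(ii)\,\textbf{Positivity.}
Fix a sign $\sigma$, and let $M$ be the corresponding supremum in Theorem \ref{polytopes}. For $k\in\Z^d$ put $s(k)=\sum_{p\in\cP}e^{2\pi ik\cdot p}$. The periodic function $M-\sigma D_N(x+r\varrho C)$ of $x$ is nonnegative and has mean $M$. Its Fourier coefficients are therefore bounded by $M$, that is,
\[|s(k)|\,\big|\hat\one_{r\varrho C}(2\pi k)\big|\le M\qquad(k\ne0).\]
For each $k$, the analytic function $r\mapsto\hat\one_C(2\pi rk)$ is nonzero at $r=0$, and hence at some point of $[1/2,1]$. It follows that
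\begin{equation}\label{low}
s(k)\ll M\qquad(0<|k|\le K).
\end{equation}

The product of $M-\sigma D_N(x+r\varrho C)$ and $M-\sigma D_N(x+r\varrho C')$ is also nonnegative. We integrate it over $x\in[0,1)^d$, and then against $w(r)\d r\d\varrho$. Parseval's identity gives
\[M^2+\sum_{k\ne0}|s(k)|^2\,\hat\Gamma(2\pi k)\ge0 .\]
By \eqref{neg} and \eqref{low},
\begin{equation}\label{energy}
\sum_{k\ne0}|s(k)|^2\,|k|^{-d-1}\ll M^2.
\end{equation}

\smallskip
\noindent(iii)\,\textbf{Conclusion.}
We finish with the inequality of Cassels and Montgomery (see \cite{M}). Let $H=\lceil(2N)^{1/d}\rceil$. The $d$-dimensional Fej\'er kernel of order $H$ is nonnegative, equals $H^d$ at the origin, and has Fourier coefficients in $[0,1]$. Summing it over all differences of points of $\cP$, we get
\[\sum_{0<\max_j|k_j|<H}|s(k)|^2\ge NH^d-N^2\ge N^2 .\]
Now \eqref{energy} gives $M^2\gg N^2H^{-d-1}\gg N^{1-1/d}$. Since $M\ge0$, Theorem \ref{polytopes} follows. \qed

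\end{document}
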